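# The projector-splitting (TDVP) integrator converges without a CFL condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** The error bounds for the projector-splitting integrator that are robust to small singular values depend on the Lipschitz constant of the whole vector field. They say nothing about a PDE and degenerate under mesh refinement. We remove this restriction for Schrödinger-type equations $\dot u=-iHu+G(t,u)$, where $H$ is a sum of arbitrary nonnegative one-body operators and $G$ is Lipschitz. For the unmodified integrator on any tree tensor network, we prove the error bound $C(\delta+\varepsilon+h+h^\gamma\|H^\gamma Y_0\|)$ for $\frac12\le\gamma\le1$. The constant is independent of $H$, the mesh, the ranks and the singular values. Every exponent $\gamma$ is sharp, and uniform convergence fails for $\gamma<\frac12$.

## 1. The problem and previous results

The projector-splitting integrator evolves a low-rank approximation $Y_n\approx u(t_n)$, $t_n=nh$, to a solution of $\dot u=F(t,u)$. Lubich and Oseledets [1] introduced it for matrices. It was extended to tensor trains [2], where it is the one-site TDVP algorithm of quantum physics [3], to the MCTDH method of quantum chemistry [4], and to tree tensor networks [5].

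Kieri, Lubich and Walach [6] proved
$$\|Y_n-u(t_n)\|\le C(\delta+\varepsilon+h).\tag{1}$$
Here $\delta$ is the initial error, $\varepsilon$ bounds the component of $F$ normal to the low-rank manifold, and $C$ is independent of the singular values. This was extended to Tucker tensors [7] and trees [5]. Zhang [8] showed that, under these hypotheses, $h$ cannot be replaced by $h^2$ for the Strang version.

The constant in (1) depends on the Lipschitz constant of $F$. The authors of [6] pointed out that their theory therefore covers discretized PDEs only under a severe CFL restriction, which their Schrödinger experiments did not need. They left its removal open. The higher-order analyses [9, 10] also assume that $F$ is Lipschitz.

Stiffness-independent bounds are known for *other* matrix integrators:

- Ostermann, Piazzola and Walach [11] split off the stiff part and obtain $O(\delta+\varepsilon+h|\log h|)$ for parabolic problems. Scalone and Guglielmi [12] analyze a Strang variant.
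- Carrel and Vandereycken [13] use projected exponential methods.
- Hu and Yu [14], who describe mesh-robust bounds as an open problem for low-rank methods, obtain them for an energy-constrained implicit step-and-truncate scheme.

**What is new.** We prove (1) for the original integrator with unbounded $H$, on every tree, and determine the sharp regularity requirement. To my knowledge no such bound was known, even for matrices.

**Method.** We adapt two ideas used by Holden, Karlsen and Karper [15] for active scalar equations, following Holden, Karlsen, Risebro and Tao [16]. The first is to give the split flows independent time variables and read off the defect on the diagonal. The second is a bootstrap in which regularity of the splitting solution controls its error, and its error controls its regularity.

Both need modification. The low-rank subspaces move uncontrollably fast, so we freeze them and base the two-time extension at an intermediate state. Sobolev norms cannot be propagated by commutator estimates, because the subspaces may be arbitrarily rough. We instead use a norm that behaves like $h\|H\cdot\|$ below frequency $1/h$ and like $h^{1/2}\|H^{1/2}\cdot\|$ above it.

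## 2. Setting and results

### The equation

Fix a tree with $d\ge2$ vertices. Each vertex $v$ carries a separable complex Hilbert space $\mathcal H_v$, of finite or infinite dimension, and a self-adjoint operator $H_v\ge0$. For a set $B$ of vertices put $\mathcal H_B=\bigotimes_{v\in B}\mathcal H_v$ and $H_B=\sum_{v\in B}H_v$. We omit $B$ when it is the whole tree. Operators on $\mathcal H_B$ are extended by the identity on the other factors.

Let $\mathcal Q=D(H^{1/2})$, $q(x,y)=\langle H^{1/2}x,H^{1/2}y\rangle$ and $q(x)=q(x,x)$. We consider mild solutions of
$$\dot u=-iHu+G(t,u),\qquad u(0)=u_0\in\mathcal H,\tag{2}$$
where
$$\|G(t,x)\|\le M,\qquad \|G(t,x)-G(s,y)\|\le L(|t-s|+\|x-y\|).\tag{G}$$

This includes $i\partial_tu=\sum_v(-\Delta_v+\mathcal V_v(x_v))u+\mathcal V(t,x)u$ with unbounded $\mathcal V_v\ge0$ and a bounded real coupling $\mathcal V$ that is Lipschitz in $t$. In that case the exact and numerical flows conserve the norm, so $G$ may be cut off outside a ball. No spatial smoothness of $\mathcal V$ is needed.

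### Low-rank tensors

Deleting an edge $e$ leaves two *branches* $B$ and $B^c$. Fix a rank $r_e=r_B=r_{B^c}$ for each edge. The *Schmidt space* $\mathcal S_B(Y)$ is the smallest closed $X\subset\mathcal H_B$ with $Y\in X\otimes\mathcal H_{B^c}$. Let
$$\mathcal M=\{Y:\dim\mathcal S_B(Y)\le r_B\text{ for all branches }B\},$$
and let $\mathcal M^\circ$ be the manifold on which equality holds for all $B$. Write $\Pi_W$ for the orthogonal projector onto $W$, and put
$$N_e(Y)=(1-\Pi_{\mathcal S_B(Y)})(1-\Pi_{\mathcal S_{B^c}(Y)}).$$
For matrices this is the projector onto the normal space. In general it annihilates $T_Y\mathcal M^\circ$, because curves in $\mathcal M^\circ$ have constant matrix rank across $e$.

A *frame* on a branch $B$ is a subspace $W\subset D(H_B^{1/2})$ with the following property: for every branch $B'\subseteq B$ there is $X\subset\mathcal H_{B'}$ with $\dim X\le r_{B'}$ and $W\subset X\otimes\mathcal H_{B\setminus B'}$. The Schmidt spaces of any $Y\in\mathcal M\cap\mathcal Q$ are frames, since they are spanned by partial contractions of $Y$.

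### The integrator

Call a closed subspace $W\subset\mathcal H_B$ *regular* if $W\cap D(H_B^{1/2})$ is dense in $W$. The form of $H_B$, restricted to $W$, then defines a self-adjoint Galerkin operator $A_W\ge0$ on $W$. For regular spaces on disjoint vertex sets,
$$A_{W\otimes W'}=A_W+A_{W'}.\tag{3}$$
Indeed, expanding in an orthonormal basis of either factor shows that both sides have the same closed form.

A *substep* of length $k=\pm h$ in a regular $W\subset\mathcal H$ maps $y(0)\in W$ to $y(k)$, where
$$\dot y(s)=-iA_Wy(s)+\Pi_WG(\tau(s),y(s)).\tag{4}$$
The clock $\tau$ is any 1-Lipschitz function with values in $[t_n,t_{n+1}]$. This covers both conventions for backward substeps described in [5]. The inverse of a substep is a substep.

Root the tree, and let $B(v)$ consist of $v$ and its descendants. The following procedure acts on a state $Y\in\mathcal M\cap\mathcal Q$ lying in $\mathcal H_{B(v)}\otimes V$. Here $V$ is a frame on $B(v)^c$, and $V=\mathbb C$ at the root.

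**Sweep$(v,V)$ of length $k$.** Let $c_1,\dots,c_m$ be the children of $v$, and let $B_j=B(c_j)$. For $j=1,\dots,m$ put
$$R_j=U_1\otimes\dots\otimes U_{j-1}\otimes\mathcal H_{B_{j+1}}\otimes\dots\otimes\mathcal H_{B_m}\otimes\mathcal H_v\otimes V,$$
and do the following.

1. Choose a frame $V_j\subset R_j$ on $B_j^c$ such that the current state lies in $\mathcal H_{B_j}\otimes V_j$. Run Sweep$(c_j,V_j)$. Call its output the *pivot* $Z_j$.
2. Choose a frame $U_j$ on $B_j$ with $Z_j\in U_j\otimes V_j$. Make a substep of length $-k$ in $U_j\otimes V_j$.

Finally, make a substep of length $k$ in $U_1\otimes\dots\otimes U_m\otimes\mathcal H_v\otimes V$.

There are $2d-1$ substeps in a sweep at the root, each in a subspace of $\mathcal M$. They preserve $\mathcal Q$ by Lemma 5 below. Schmidt spaces are always valid choices of frames, and they are the only choices at states of full rank.

A *forward step* $Y_n\mapsto Y_{n+1}$ is a sweep of length $h$ at the root. This is the integrator of [1–5]; for $d=2$ it consists of the K-, S- and L-steps. A *reverse step* performs the substeps in the opposite order, so that $Y_n$ arises from $Y_{n+1}$ by a sweep of length $-h$. Alternating the two gives the Strang method with step $2h$.

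### The low-rank hypothesis

The standard hypothesis behind (1) is that, for some radius $\ell\in(0,\infty]$,
$$\operatorname{dist}(G(t,Y),T_Y\mathcal M^\circ)\le\varepsilon\quad\text{for }Y\in\mathcal M^\circ,\ \|Y-u(t)\|<\ell,\ t\in[0,T].\tag{S}$$
The term $-iHY$ is tangent, so it does not appear. We work with the more flexible condition
$$\|N_e(Y)G(t,Y)\|\le\varepsilon+\Lambda\|Y-u(t)\|\quad\text{for all }e,\ Y\in\mathcal M,\ t\in[0,T].\tag{D}$$

**Theorem 1.** Assume (G) and (D). Let $Y_0\in\mathcal M\cap\mathcal Q$, $\delta=\|Y_0-u_0\|$ and $0<h\le1$. For any sequence of forward and reverse steps, any $\gamma\in[\frac12,1]$ and $t_n\le T$,
$$\boxed{\ \|Y_n-u(t_n)\|\le C\big(\delta+\varepsilon+h+h^\gamma\|H^\gamma Y_0\|\big).\ }$$
The constant $C$ depends only on $d,L,M,\Lambda,T$.

**Proposition 2.** Suppose that $\mathcal M^\circ\ne\emptyset$ and that, for each edge $e$ and each endpoint $v$ of $e$,
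$$2r_e\le\dim\mathcal H_v\prod_{f\ni v,\ f\ne e}r_f.\tag{5}$$
Then (S) implies (D), with $2\varepsilon$ in place of $\varepsilon$ and $\Lambda=M/\ell$.

Without the factor 2, condition (5) is necessary for $\mathcal M^\circ\neq\emptyset$. For matrices and tensor trains, (5) holds whenever each $\dim\mathcal H_v$ is at least twice the largest rank, so it is automatic for PDEs and fine grids. Thus, for data in $D(H)$, the bound (1) holds under the standard hypothesis with no CFL condition.

Condition (D) can also be checked along the exact solution alone. Suppose $\|G(t,u(t))-\sum_vK_v(t)u(t)\|\le\varepsilon$ for bounded operators $K_v(t)$ on $\mathcal H_v$. Since $N_e(Y)K_vY=0$, (D) holds with $\Lambda=L+\sup_t\sum_v\|K_v(t)\|$.

**Theorem 3 (sharpness).** The following examples exist for rank-one $2\times2$ matrices, with $Y_0=u_0$, $h=1/n$, and any sequence of forward and reverse steps. In each, $G$ is fixed and autonomous, while $H$ and $Y_0$ vary.

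(a) For $\gamma\in[\frac12,1]$: (D) holds with $\varepsilon=\Lambda=0$, $\|H^\gamma Y_0\|=1$, and $\|Y_n-u(1)\|\sim(h/2\pi)^\gamma$ as $h\to0$.

(b) For $\gamma\in(0,\frac12)$ and each $h$: (D) holds with $\varepsilon=\Lambda=0$, $\|H^\gamma Y_0\|\le1$, and $\|Y_n-u(1)\|\ge\frac12$.

(c) For each $h$ and $\varepsilon>0$: $\|HY_0\|\le1$, the normal component of $G$ is at most $\varepsilon$ at every rank-one state visited in any substep, and $\|Y_n-u(1)\|=1$.

Part (c) shows that for stiff problems the hypothesis cannot be restricted to the numerical trajectory.

Below, $C$ and $O(\cdot)$ depend only on $d,L,M,T$, and also on $\Lambda$ where (D) is used.

## 3. A norm adapted to the step size

For a regular $W\subset\mathcal H_B$ define
$$S_W(s)=e^{-isA_W}\Pi_W,\qquad a_W=\min(1,hA_W)\Pi_W+(1-\Pi_W).$$
The operator $a_W$ measures the part of a vector that lies outside $W$ or oscillates quickly inside it. By the spectral theorem, for $|s|\le h$,
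$$1-S_W(s)=c\,a_W\quad\text{for an operator $c$ on $\mathcal H_B$ with }\|c\|\le2.\tag{6}$$

For a regular $W\subset\mathcal H$ and $x\in W$ put
$$\rho_W(x)=\|hA_W(1+hA_W)^{-1/2}x\|,\qquad \rho=\rho_{\mathcal H},\qquad \|x\|_h^2=\|x\|^2+hq(x).$$
These are finite exactly when $x\in\mathcal Q$. Since $\xi/\sqrt{1+\xi}\le\xi^\gamma$ for $\xi\ge0$,
$$\rho(x)\le h^\gamma\|H^\gamma x\|\qquad(\tfrac12\le\gamma\le1).\tag{7}$$

**Lemma 4.** In (a) and (b), let $W\subset\mathcal H$ be regular.

(a) For $x,z\in W\cap\mathcal Q$,
$$h|q(x,z)|\le\rho_W(x)\|z\|_h,\qquad \rho_W(x)\le\rho(x),\qquad \|x\|_h^2\le2\|x\|^2+\rho_W(x)^2.$$

(b) For $x\in W$, with absolute constants,
$$\rho_W(x)^2\asymp h\int_0^h\|(e^{-i\sigma A_W}-1)x\|^2\,\frac{d\sigma}{\sigma^2}.$$

(c) If $W\subset\mathcal H_B$ is regular, $x\in\mathcal Q$ and $\Pi_Wx=x$, then $\|a_Wx\|\le\sqrt2\,\rho(x)$.

(d) For $x,y\in\mathcal Q$,
$$\rho(y)^2\le\rho(x)^2+h\big(q(y)-q(x)\big)+2\rho(x)\|y-x\|.$$

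*Proof.* (a) We have $hq(x,z)=\langle hA_W(1+hA_W)^{-1/2}x,(1+hA_W)^{1/2}z\rangle$. Hence $\rho_W(x)$ is the supremum of $h|q(x,z)|$ over $z\in W\cap\mathcal Q$ with $\|z\|_h\le1$. This gives the first two claims. The third follows from
$$\frac{\xi^2}{1+\xi}=\xi-\frac{\xi}{1+\xi}.\tag{8}$$

(b) At a spectral value $\xi$ of $hA_W$, the right side has symbol
$$\xi\int_0^\xi4\sin^2(s/2)\,s^{-2}ds\asymp\xi\min(1,\xi)\asymp\frac{\xi^2}{1+\xi}.$$

(c) Let $\widetilde W=W\otimes\mathcal H_{B^c}$. By (3), $A_{\widetilde W}$ is the sum of $A_W$ and a commuting nonnegative operator. Therefore
$$\|a_Wx\|\le\|\min(1,hA_{\widetilde W})x\|\le\sqrt2\,\rho_{\widetilde W}(x)\le\sqrt2\,\rho(x).$$

(d) Let $b=hH(1+hH)^{-1}\ge0$. By (8), $\rho(y)^2=hq(y)-\langle by,y\rangle$. Now use $\langle by,y\rangle\ge\langle bx,x\rangle+2\operatorname{Re}\langle bx,y-x\rangle$ and $\|bx\|\le\rho(x)$. ∎

## 4. One substep

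For a fixed vector $g$, the Galerkin flow with constant source $g$ is
$$\Phi_W^sy=S_W(s)y+\int_0^sS_W(\sigma)g\,d\sigma.$$
These maps form a group of isometries of $W$.

**Lemma 5.** Let a substep of length $k=\pm h$ map $y_0\in W\cap\mathcal Q$ to $y_1$. Let $\|g\|\le M$ and
$$\theta\ge h+\rho(y_0)+\|G(\tau(0),y_0)-g\|.$$
Then $y_1\in\mathcal Q$, and
$$\|y_1-y_0\|+\rho(y_1)\le C\theta,\tag{9}$$
$$\|y_1-\Phi_W^ky_0\|\le Ch\theta,\tag{10}$$
$$q(y_1)-q(y_0)=2\operatorname{Re}\langle i(y_1-y_0),g\rangle+O(\theta^2).\tag{11}$$

*Proof.* Take $k=h$; the other sign is symmetric. Write $A=A_W$ and $\omega(\sigma)=\|(e^{-i\sigma A}-1)y_0\|$. For $0\le\sigma\le h$, (6) and Lemma 4(c) give
$$\|y(\sigma)-y_0\|\le\omega(\sigma)+M\sigma\le C\theta.$$
Gronwall's inequality, applied to $y(\cdot+\sigma)-y(\cdot)$, gives
$$\|y(s+\sigma)-y(s)\|\le C(\omega(\sigma)+\sigma)\qquad(0\le s\le h-\sigma).$$
Hence $\phi(s)=\Pi_W(G(\tau(s),y(s))-g)$ satisfies
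$$\|\phi(s)\|\le C\theta,\qquad\|\phi(s+\sigma)-\phi(s)\|\le C(\omega(\sigma)+\sigma).$$

Put $\bar y=\Phi_W^hy_0$ and
$$z=y_1-\bar y=\int_0^he^{-i(h-s)A}\phi(s)\,ds.$$
Then $\|z\|\le Ch\theta$, which is (10). Moreover,
$$e^{-i\sigma A}z=\int_{-\sigma}^{h-\sigma}e^{-i(h-s)A}\phi(s+\sigma)\,ds.$$
Subtracting the two integrals gives
$$\|(e^{-i\sigma A}-1)z\|\le C\sigma\theta+Ch(\omega(\sigma)+\sigma).$$
Lemma 4(b), applied to $z$ and to $y_0$, yields $\rho_W(z)\le C(h\theta+h\rho_W(y_0)+h^2)\le Ch\theta$. By Lemma 4(a),
$$z\in\mathcal Q,\qquad\|z\|_h\le Ch\theta.$$

The vector $p=\int_0^hS_W(\sigma)g\,d\sigma$ lies in $D(A)$, with $\|Ap\|\le2M$. So $\rho_W(\bar y)\le\rho_W(y_0)+2hM\le C\theta$. In particular $y_1\in\mathcal Q$, and Lemma 4(a) gives
$$h|q(y_1)-q(\bar y)|\le2\rho_W(\bar y)\|z\|_h+\|z\|_h^2\le Ch\theta^2.\tag{12}$$

If $y_0\in D(A)$, then $x(s)=\Phi_W^sy_0$ satisfies $Ax=i\dot x-i\Pi_Wg$, and hence $\frac d{ds}q(x)=2\operatorname{Re}\langle i\dot x,g\rangle$. Thus
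$$q(\bar y)-q(y_0)=2\operatorname{Re}\langle i(\bar y-y_0),g\rangle.$$
By density this holds for all $y_0\in W\cap\mathcal Q$. Together with (12) and $\|z\|\le C\theta^2$, it proves (11).

Finally, (11) gives $h|q(y_1)-q(y_0)|\le C\theta^2$. Lemma 4(d) then gives $\rho(y_1)\le C\theta$, which completes (9). ∎

## 5. One sweep

Fix $n$ and put
$$\theta_n=h+\rho(Y_n),\qquad g=g_n=G(t_n,Y_n).$$
Apply Lemma 5 successively to the $2d-1$ substeps, starting from $Y_n$. Every endpoint $y$ of a substep satisfies
$$\|y-Y_n\|+\rho(y)\le C\theta_n,\tag{13}$$
and (10) and (11) hold for each substep with $\theta=C\theta_n$. Summing (11) gives
$$q(Y_{n+1})-q(Y_n)=2\operatorname{Re}\langle i(Y_{n+1}-Y_n),g_n\rangle+O(\theta_n^2).\tag{14}$$

Each edge has one pivot $Z_j\in U_j\otimes V_j$. Its *left factors* are $U_j$ and the spaces $\mathcal H_w$ with $w\in B_j$. Its *right factors* are $V_j$ and the frames and vertex spaces whose tensor product is $R_j$. There are at most $d$ of each. The projector onto any of these factors fixes $Z_j$. Define the *filtered defect*
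$$\eta_n=\max\|a_Wa_{W'}g_n\|,$$
where the maximum runs over all pivots, their left factors $W$ and their right factors $W'$.

**Lemma 6 (two-time extension).** Fix a pivot and drop the index $j$. For $X=\mathcal H_B$ and $X=U$ define
$$\vartheta_X(s,s')=\Phi^{s'}_{X\otimes R}\,\Phi^{-s}_{X\otimes V}Z.$$
Then $\|\vartheta_{\mathcal H_B}(k,k)-\vartheta_U(k,k)\|\le4d^2h\,\eta_n$ for $k=\pm h$.

*Proof.* By (3),
$$\Phi^{-k}_{X\otimes V}Z=S_X(-k)S_V(-k)Z-\int_0^kS_X(\sigma-k)S_V(\sigma-k)g\,d\sigma.$$
Applying $\Phi^k_{X\otimes R}$ gives
$$\vartheta_X(k,k)=S_R(k)S_V(-k)Z+S_R(k)\int_0^kS_X(\sigma)\big[S_R(\sigma-k)-S_V(\sigma-k)\big]g\,d\sigma.$$
The first term does not depend on $X$. So the difference to be estimated equals
$$S_R(k)\int_0^k\big[S_{\mathcal H_B}(\sigma)-S_U(\sigma)\big]\big[S_R(\sigma-k)-S_V(\sigma-k)\big]g\,d\sigma.$$
Use the identity $1-S_1\cdots S_p=\sum_iS_1\cdots S_{i-1}(1-S_i)$ together with (3) and (6). The first bracket becomes $\sum_Wc_Wa_W$, summed over the left factors, where $c_W$ acts on $\mathcal H_B$ and $\|c_W\|\le2$. The second bracket is a similar sum over the right factors, acting on $\mathcal H_{B^c}$. Operators on opposite sides commute, so the integrand has norm at most $4d^2\eta_n$. ∎

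**Lemma 7 (local error).** Let $u^{[n]}$ solve (2) with $u^{[n]}(t_n)=Y_n$. Then
$$\|Y_{n+1}-u^{[n]}(t_{n+1})\|\le Ch(\theta_n+\eta_n).$$

*Proof.* Write $\approx$ for equality up to $O(h(\theta_n+\eta_n))$. This relation is preserved by the isometries $\Phi$. We show by induction from the leaves that Sweep$(v,V)$ maps its input $Y$ to an output $\approx\Phi^k_{\mathcal H_{B(v)}\otimes V}Y$. For a leaf this is (10).

Otherwise let $Y^{(0)}=Y$, and let $Y^{(j)}$ be the state after the backward substep for $c_j$. The induction hypothesis and (10) give
$$Y^{(j-1)}\approx\Phi^{-k}_{\mathcal H_{B_j}\otimes V_j}Z_j,\qquad Y^{(j)}\approx\Phi^{-k}_{U_j\otimes V_j}Z_j.$$
By Lemma 6,
$$\Phi^k_{\mathcal H_{B_j}\otimes R_j}Y^{(j-1)}\approx\Phi^k_{U_j\otimes R_j}Y^{(j)}.$$
These relations chain together, because $U_j\otimes R_j=\mathcal H_{B_{j+1}}\otimes R_{j+1}$. The first space in the chain is $\mathcal H_{B(v)}\otimes V$. The last, $U_m\otimes R_m$, is the space of the final substep. One more use of (10) completes the induction.

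At the root we obtain $Y_{n+1}\approx\Phi^h_{\mathcal H}Y_n$. For a reverse step we obtain $Y_n\approx\Phi^{-h}_{\mathcal H}Y_{n+1}$, which is equivalent. The exact flow is itself a substep with $W=\mathcal H$, so (10) gives $u^{[n]}(t_{n+1})\approx\Phi^h_{\mathcal H}Y_n$. ∎

## 6. Bounding the filtered defect

The vector $g_n$ need not have any regularity. Nevertheless, (D) controls $\eta_n$, because spectral truncations of a pivot stay in $\mathcal M$.

**Lemma 8.** Under (D), $\ \eta_n\le\varepsilon+\Lambda\|Y_n-u(t_n)\|+C\theta_n$.

*Proof.* Let $Z$ be the pivot at an edge $e$, with a left factor $W$ and a right factor $W'$. For $0<\lambda<1$ let $E_\lambda$ and $E'_\lambda$ be the spectral projectors of $a_W$ and $a_{W'}$ for the interval $[0,\lambda]$. Their ranges lie in $W$ and $W'$.

We claim that $E_\lambda\mathcal M\subset\mathcal M$. An operator acting on one side of an edge cannot increase the rank across that edge. This settles the case $W=\mathcal H_w$. If $W$ is a frame on a branch, it settles all edges not inside that branch. For edges inside the branch, the rank bound follows from $\operatorname{ran}E_\lambda\subset W$ and the definition of a frame. The same argument applies to $E'_\lambda$.

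Thus $Z_\lambda=E_\lambda E'_\lambda Z\in\mathcal M$. Since $E_\lambda$ and $E'_\lambda$ fix $Z_\lambda$ and act on opposite sides of $e$,
$$(1-E_\lambda)(1-E'_\lambda)\le N_e(Z_\lambda).$$
Apply (D) at $Z_\lambda$, and then (G):
$$\|(1-E_\lambda)(1-E'_\lambda)g_n\|\le\varepsilon+\Lambda\|Y_n-u(t_n)\|+(L+\Lambda)\|Y_n-Z_\lambda\|.\tag{15}$$
Here
$$\|Y_n-Z_\lambda\|\le\|Y_n-Z\|+\|(1-E_\lambda)Z\|+\|(1-E'_\lambda)Z\|.$$

Take the $L^2$ norm of (15) for the probability measure $2\lambda\,d\lambda$ on $(0,1)$. The operators $a_W$ and $a_{W'}$ commute and have spectrum in $[0,1]$, so
$$\int_0^1(1-E_\lambda)\,2\lambda\,d\lambda=a_W^2,\qquad\int_0^1(1-E_\lambda)(1-E'_\lambda)\,2\lambda\,d\lambda=\min(a_W,a_{W'})^2\ge(a_Wa_{W'})^2.$$
It follows that
$$\|a_Wa_{W'}g_n\|\le\varepsilon+\Lambda\|Y_n-u(t_n)\|+(L+\Lambda)\big(\|Y_n-Z\|+\|a_WZ\|+\|a_{W'}Z\|\big).$$
The last bracket is $O(\theta_n)$ by Lemma 4(c) and (13). ∎

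## 7. The bootstrap: proof of Theorem 1

**A regular comparison solution.** Put $\kappa=h+\rho(Y_0)$. Let $\tilde u$ solve (2) with initial value $\tilde u_0=(1+hH)^{-1}Y_0$. The spectral theorem gives
$$\|Y_0-\tilde u_0\|=h\|H\tilde u_0\|\le\kappa,\qquad h\big(q(Y_0)-q(\tilde u_0)\big)\le2\kappa^2.\tag{16}$$
By Gronwall's inequality,
$$\|\tilde u(t)-u(t)\|\le C(\delta+\kappa).\tag{17}$$

For $\sigma>0$ we have $\|\tilde u(\sigma)-\tilde u_0\|\le\sigma(\|H\tilde u_0\|+M)$. Gronwall's inequality for the shifted solution gives $\|\tilde u(t+\sigma)-\tilde u(t)\|\le C\sigma\kappa/h$. By Duhamel's formula, $\|(e^{-i\sigma H}-1)\tilde u(t)\|\le C\sigma\kappa/h$. Letting $\sigma\to0$ and using Fatou's lemma, we get $h\|H\tilde u(t)\|\le C\kappa$.

With $\tilde u_n=\tilde u(t_n)$ and $\tilde g_n=G(t_n,\tilde u_n)$, we conclude that
$$\rho(\tilde u_n)\le C\kappa,\qquad\|\tilde g_{n+1}-\tilde g_n\|\le C\kappa.\tag{18}$$
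Put $\Delta_n=Y_n-\tilde u_n$.

**Regularity controls the error.** Lemma 7 and stability of the exact flow give $\|\Delta_{n+1}\|\le e^{Lh}\|\Delta_n\|+Ch(\theta_n+\eta_n)$. Summing and using Cauchy–Schwarz,
$$\|\Delta_n\|^2\le C\kappa^2+Ch\sum_{j<n}(\theta_j^2+\eta_j^2).\tag{19}$$

**The error controls regularity.** Let $D_n=q(Y_n)-q(\tilde u_n)$. Apply (11) to $\tilde u$ with $W=\mathcal H$ and $g=\tilde g_j$, and subtract the result from (14). Since $\|g_j-\tilde g_j\|\le L\|\Delta_j\|$ and $\|Y_{j+1}-Y_j\|\le C\theta_j$,
$$D_{j+1}-D_j=2\operatorname{Re}\langle i(\Delta_{j+1}-\Delta_j),\tilde g_j\rangle+O(\theta_j^2+\kappa^2+\|\Delta_j\|^2).$$
Summation by parts gives, for $n\ge1$,
$$\sum_{j<n}\langle i(\Delta_{j+1}-\Delta_j),\tilde g_j\rangle=\langle i\Delta_n,\tilde g_{n-1}\rangle-\langle i\Delta_0,\tilde g_0\rangle-\sum_{j=1}^{n-1}\langle i\Delta_j,\tilde g_j-\tilde g_{j-1}\rangle.$$
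Using (16), (18), $h\le\kappa$ and $nh\le T$, we obtain
$$hD_n\le C(\kappa^2+\|\Delta_n\|^2)+Ch\sum_{j<n}(\theta_j^2+\|\Delta_j\|^2).$$
Lemma 4(d), with $x=\tilde u_n$ and $y=Y_n$, turns this into
$$\theta_n^2\le C(\kappa^2+\|\Delta_n\|^2)+Ch\sum_{j<n}(\theta_j^2+\|\Delta_j\|^2).\tag{20}$$

**Closing the argument.** Let $x_n=\theta_n^2+\|\Delta_n\|^2$. By (19) and (20),
$$x_n\le C\kappa^2+Ch\sum_{j<n}(x_j+\eta_j^2).\tag{21}$$
Lemma 8 and (17) give $\eta_j^2\le C(\varepsilon^2+\delta^2+\kappa^2+x_j)$. The discrete Gronwall inequality now yields $x_n\le C(\varepsilon+\delta+\kappa)^2$. With (17),
$$\|Y_n-u(t_n)\|+\rho(Y_n)\le C\big(\delta+\varepsilon+h+\rho(Y_0)\big).$$
Theorem 1 follows from (7). ∎

**Remark.** Inequality (21) does not use (D). Under (G) alone it gives the a posteriori bound
$$\|Y_n-u(t_n)\|\le C\Big(\delta+h+\rho(Y_0)+\big(h\textstyle\sum_{j<n}\eta_j^2\big)^{1/2}\Big).$$

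## 8. Proof of Proposition 2

Fix $t$, a tensor $Y\in\mathcal M$ and an edge $e$ with branches $B,B^c$. If $\|Y-u(t)\|\ge\ell$, then (D) follows from $\|G\|\le M$. So assume $\|Y-u(t)\|<\ell$.

Consider a branch $B'$ contained in $B$ or in $B^c$. Let $v$ be its vertex on the deleted edge, and let $B_1,\dots,B_m$ be the components of $B'\setminus\{v\}$. Working from the leaves towards $e$, choose spaces $X_{B'}$ of dimension exactly $r_{B'}$ with
$$\mathcal S_{B'}(Y)\subset X_{B'}\subset\Omega_{B'}:=\mathcal H_v\otimes X_{B_1}\otimes\dots\otimes X_{B_m}.$$
This is possible because Schmidt spaces are nested and $\dim\Omega_{B'}\ge2r_{B'}$ by (5). A choice of bases represents $Y$ as a network, with one core at each vertex and an $r_e\times r_e$ matrix on $e$.

Any fixed element of $\mathcal M^\circ$ has a representation of the same shape. Linear interpolation between the two representations gives a polynomial curve $Y(s)\in\mathcal M$ with $Y(0)=Y$ and $Y(1)\in\mathcal M^\circ$. For each edge $f$, some $r_f\times r_f$ minor across $f$ is nonzero at $s=1$. Hence $Y(s)\in\mathcal M^\circ$ for all but finitely many $s$.

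Contracting the cores in $B$ gives $r_e$ vectors that depend continuously on $s$. They form a basis of $X_B$ at $s=0$, and they span $\mathcal S_B(Y(s))$ whenever $Y(s)\in\mathcal M^\circ$. The same holds for $B^c$. Applying (S) at $Y(s)$ and letting $s\to0$, we get
$$\|(1-\Pi_{X_B})(1-\Pi_{X_{B^c}})G(t,Y)\|\le\varepsilon.\tag{22}$$

Since $\dim\Omega_B\ge2r_e$, there are two choices $X_B^1,X_B^2$ for which the spaces $X_B^i\ominus\mathcal S_B(Y)$ are mutually orthogonal. Then
$$(1-\Pi_{X_B^1})+(1-\Pi_{X_B^2})\ge1-\Pi_{\mathcal S_B(Y)}.$$
Make two such choices on $B^c$ as well. Summing the squares of (22) over the four combinations gives $\|N_e(Y)G(t,Y)\|^2\le4\varepsilon^2$. ∎

## 9. Proof of Theorem 3

Let $\mathcal H_1=\mathcal H_2=\mathbb C^2$, with basis $e_0,e_1$, and let vertex 2 be the root. For an integer $m\ge1$ and $0<\alpha<1$ put
$$\mu=\frac{2\pi m}h,\qquad x=(x_0,x_1)=(\sqrt{1-\alpha^2},\alpha),\qquad\lambda=\mu\alpha^2.$$

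**Parts (a) and (b).** Take $H_1=\operatorname{diag}(0,\mu)$ and $H_2=0$. Let $J$ be the real rotation by $\pi/2$. For $j\in\{0,1\}$ put
$$G(Y)=\chi(\|Y\|)\,\operatorname{Re}(Y_{00}Y_{j0}+Y_{01}Y_{j1})\,(1\otimes J)Y,$$
where $\chi$ is smooth, compactly supported and equal to 1 on $[0,2]$. Then (G) holds, and $N_e(Y)G(Y)=0$ for all $Y\in\mathcal M$.

Let $Y_0=x\otimes w$ with $w$ a real unit vector, so that $\|H^\gamma Y_0\|=\alpha\mu^\gamma$. The exact solution is
$$u(t)=e^{-itH_1}x\otimes e^{\varphi(t)J}w,\qquad\dot\varphi=x_0x_j\cos(j\mu t),\quad\varphi(0)=0.$$

Since $\langle Jw,w\rangle=0$, the first two substeps of a forward step do not see $G$. The first returns to $x\otimes w$, because $e^{-ihH_1}=1$. The second multiplies the state by $e^{i\lambda h}$. In the third, the state is $e^{i\lambda(h-s)}x\otimes w(s)$ with $\dot w=x_0x_j\cos(2\lambda(h-s))Jw$. One step therefore fixes $x$ and rotates $w$ by the angle
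$$x_0x_j\frac{\sin(2\lambda h)}{2\lambda}.\tag{23}$$
For a reverse step, $s$ replaces $h-s$ and the angle is the same.

For (a), take $j=1$, $m=1$ and $\alpha=\mu^{-\gamma}$. Then $\varphi(1)=0$ and $\lambda h=2\pi\alpha^2\to0$. By (23), the numerical angle at time 1 is $(1+o(1))\alpha$. The error is therefore $(1+o(1))(h/2\pi)^\gamma$.

For (b), take $j=0$ and $\alpha^2=1/m$. Then $\lambda h=2\pi$, so $Y_n=Y_0$, whereas $\varphi(1)=1-1/m$. As $m\to\infty$, the error tends to $2\sin\frac12>\frac12$, while $\|H^\gamma Y_0\|=m^{\gamma-1/2}(2\pi/h)^\gamma\to0$.

**Part (c).** Take $H_1=H_2=\operatorname{diag}(0,\mu)$, $\alpha^2=1/m$, $G\equiv e_0\otimes e_0$ and $Y_0=(2\mu)^{-1}x\otimes x$. Then $\|HY_0\|\le1$ and $u(1)=Y_0+e_0\otimes e_0$.

When all frames equal $\mathbb Cx$, the eigenvalues of the three Galerkin operators lie in $\{\lambda,2\lambda,\lambda+\mu\}$. These are nonzero multiples of $2\pi/h$. Hence $e^{-ikA_W}=1$ and $\int_0^kS_W(s)\,ds=0$ for $k=\pm h$. Every substep is the identity, the frames never change, and $Y_n=Y_0$.

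Every state visited has the form $y\otimes x$ or $x\otimes y$. At such a rank-one state, the normal component of $G$ is at most $\|(1-\Pi_{\mathbb Cx})e_0\|=m^{-1/2}$. Taking $m$ large proves (c). ∎

## 10. Scope

As in (1), the substeps are solved exactly. Compared with [6], we additionally assume Lipschitz continuity in time. When we start from (S), we also assume (5), and the constant depends on the radius $\ell$. The dependence on $d$ has not been optimized.

The unbounded part must be a sum of semibounded one-body Hamiltonians. Unbounded couplings between vertices, such as Coulomb pair interactions or Vlasov transport, are not covered. Neither are parabolic problems.
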